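\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{\bf Curvature and isocurvature perturbations\\ for a large and varying turn rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the spectra of two-field inflation when the turn rate and the entropy mass have arbitrary size and also depend on time. The curvature, isocurvature and cross spectra all follow from one function, the determinant of the matrix of vacuum modes. We obtain this function as a convergent series in the time-dependent part of the background, each term being exact in the mean turn rate and mass. We then give explicit formulae for the next-to-leading order of the slow-roll expansion, both around Hubble crossing and after the curvature perturbation has frozen, and for the linear response of the final spectrum to a modulation of any frequency. The known slow-turn spectra and the recent exact spectra for constant parameters are limiting cases.
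\end{abstract}

\section{Introduction}

When inflation involves two scalar fields, a bend in the background trajectory couples the curvature perturbation to an isocurvature (or entropy) perturbation \cite{Gordon}. The spectra then depend on the turn rate and on the entropy mass. Slow roll requires neither to be small in Hubble units, and in a generic model neither is constant. Analytical results, however, have generally relied on one of these two simplifications.

A first line of work assumes a slow turn. Byrnes and Wands \cite{BW} found the three spectra at Hubble crossing to first order in slow roll. Lalak, Langlois, Pokorski and Turzy\'nski \cite{LLPT} extended this result to non-standard kinetic terms and kept its dependence on time. Higher orders were studied in \cite{GS,PT,Avg}, and time-dependent masses at weak mixing in \cite{RWX,Aoki}.

A second line of work assumes constant parameters. Huenupi, Mu\~noz, Palma and Sypsas \cite{HMPS} solved the coupled system in de Sitter space for any turn rate and mass. Their solution has been reformulated \cite{Pinol,BPR,GLR} and extended to unequal sound speeds \cite{HPS}, and Putti and Roest \cite{PR} have just generalized it to power-law inflation. In these solutions the turn multiplies the spectrum by a constant and leaves the tilt unchanged. The corrections due to a drifting turn rate and mass were left for future work in \cite{HMPS}. Large and varying turn rates have been treated numerically \cite{Flow}, by WKB methods \cite{BFM,Fum}, by integrating out a heavy field \cite{TW,Ach}, or for a tuned mass at which the equations separate \cite{PR}.

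Here we drop both assumptions. First, we reduce the calculation of the three spectra, on any background, to one linear equation. For backgrounds that are finite Fourier sums in the logarithm of conformal time, we solve it by a series that converges for any amplitude of the variations. The first two terms extend the result of \cite{LLPT} to arbitrary turn rate and mass.

Second, we express the final curvature spectrum through this series, order by order. We evaluate the linear term for all frequencies, eqs.~(\ref{Kl})--(\ref{Kn}), which gives a counterpart at strong mixing of the generalized slow-roll formula \cite{Stewart}. Its low-frequency limit is the complete next-to-leading order spectrum, eqs.~(\ref{main})--(\ref{ka}).

Section 2 sets up the model. Section 3 follows the perturbations through Hubble crossing, and Section 4 deals with their super-Hubble limit. In Section 5 we compare our formulae with independent calculations in four regimes. We conclude in Section 6.

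\section{The model}

We consider the action
\beq
S=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}R-\frac12G_{IJ}\,\partial_\mu\phi^I\partial^\mu\phi^J-V\right],\qquad I,J=1,2,
\eeq
with an arbitrary field-space metric. The models of \cite{LLPT} have $G_{IJ}={\rm diag}(1,e^{2b(\phi)})$.

\subsection{Homogeneous equations}

The indices $\sigma$ and $s$ denote projections on the unit tangent and normal to the trajectory. The speed $\dot\sigma$ obeys $\ddot\sigma+3H\dot\sigma+V_\sigma=0$, and we set $\epsilon=-\dot H/H^2$ and $\eta=\dot\epsilon/(H\epsilon)$. The turn rate and the entropy mass are
\beq
\Omega=-\frac{V_s}{\dot\sigma},\qquad
\mu^2=V_{;ss}+\epsilon M_P^2H^2R_{\rm fs}+3\Omega^2,
\eeq
where $R_{\rm fs}$ is the Ricci scalar of $G_{IJ}$.

\subsection{Linear perturbations}

Let $\R$ be the comoving curvature perturbation and $\delta s$ the entropy perturbation. We define $z=a\dot\sigma/H$, $u=a\,\delta s$ and $\cS=u/z$. In conformal time $\tau<0$, the quadratic Lagrangian of a Fourier mode, including metric perturbations, is \cite{LRP,Ach}
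\beq
2L=(z\,\partial_\tau\R-2a\Omega u)^2-k^2z^2\R^2+(\partial_\tau u)^2-\Big(k^2+a^2\mu^2-\frac{\partial_\tau^2a}{a}\Big)u^2 .
\eeq
As in \cite{PR}, we replace $\R$ by its rescaled momentum $p=(z\,\partial_\tau\R-2a\Omega u)/k$. We use $x=-k\tau$, write a prime for $d/dx$, and set $\vartheta=x\,d/dx$. The equation of motion of $\R$ is $(zp)'=z^2\R$, that is
\beq
v\equiv z\R=p'-\frac{\beta}{x}\,p,\qquad \beta\equiv-\vartheta\ln z .
\label{v}
\eeq
The definition of $p$ and the equation of motion of $u$ then become
\beq
p''+\Big(1-\frac{\alpha^2-\frac14}{x^2}\Big)p+\frac{\lambda}{x}\,u=0,\qquad
u''+\Big(1-\frac{\nu^2-\frac14}{x^2}\Big)u+\frac{\lambda}{x}\,p=0 .
\label{eom}
\eeq
These equations are exact. With $h=-aH\tau$, the three functions of time that they contain are
\beq
\alpha^2=\big(\beta-\tfrac12\big)^2+\vartheta\beta,\qquad
\nu^2=\frac14+h^2\Big(2-\epsilon-\frac{\mu^2}{H^2}\Big),\qquad
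\lambda=\frac{2h\Omega}{H}.
\label{par}
\eeq
At first order in slow roll, $h=1+\epsilon$ and $\alpha=\frac12+\epsilon+\frac12\eta$. The index $\nu$ is imaginary for a heavy field.

We work with backgrounds such that each of $\alpha^2(x)$, $\nu^2(x)$ and $\lambda(x)$ is a real function of the form
\beq
g(x)=g+\sum_jg_j\,x^{q_j},\qquad q_j\in i\mathbb{R},
\label{class}
\eeq
with finitely many terms. Likewise, $z$ equals $\bar z\,x^{-1/2-\alpha}$ times the exponential of such a sum, with a constant $\alpha>0$. Slow-roll backgrounds will be reached by letting the frequencies tend to zero.

\subsection{Perturbation spectra}

The Bunch--Davies vacuum selects the two solutions of (\ref{eom}) that decay as $x\to i\infty$. From now on $p=(p_1,p_2)$ and $u=(u_1,u_2)$ are the rows of the matrix $\Psi$ of these solutions. We factor out $1/\sqrt{2k}$, so that $\Psi\Psi^\dagger\to1$ as $x\to+\infty$. For any two rows, let
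\beq
(f,g)=f_1g_1^*+f_2g_2^*,\qquad [f,g]=f_1g_2-f_2g_1 .
\eeq
The spectra $\cP_\R$, $\mathcal{C}_{\R\cS}$ and $\cP_\cS$ equal $(k/2\pi z)^2$ times $(v,v)$, $(v,u)$ and $(u,u)$ respectively.

The canonical commutation relations state that $\im(p',p)=\im(u',u)=1$, and that the products of all other pairs among $p,p',u,u'$ are real. The imaginary part of the identity
\beq
[f,g]\,[j,l]^*=(f,j)(g,l)-(f,l)(g,j)
\label{lag}
\eeq
therefore gives
\begin{align}
\cP_\R&=\Big(\frac{k}{2\pi z}\Big)^2\,\im\big([v,u']\,[v,u]^*\big),\nonumber\\
\mathcal{C}_{\R\cS}&=\Big(\frac{k}{2\pi z}\Big)^2\,\im\big([u,u']\,[v,u]^*\big),\label{spectra}\\
\cP_\cS&=\Big(\frac{k}{2\pi z}\Big)^2\,\im\big([v,u]\,[p,u]^*\big).\nonumber
\end{align}
We thus need only the $2\times2$ minors, and never the individual modes.

\section{Evolution of perturbations through Hubble crossing}

\subsection{An equation for the determinant}

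Evolving minors in place of solutions is the compound matrix method, familiar from hydrodynamic stability \cite{NR}. The Wronskian $[p,p']+[u,u']$ is conserved and vanishes at $i\infty$. The remaining minors are described by
\beq
D=[p,u],\quad E=[p',u'],\quad F=[p',u]-[p,u'],\quad J=[u,u']=-[p,p']
\eeq
and by $D'$. Set $X=\alpha^2+\nu^2$, $Y=\alpha^2-\nu^2$ and $U=(X-\frac12)/x^2$. Differentiating and using (\ref{eom}), we find
\begin{gather}
F'=\frac{YD}{x^2},\qquad J'=\frac{\lambda D}{x},\qquad 2E=D''+(2-U)D,\label{minors}\\
2E'=(U-2)D'-\frac{YF}{x^2}-\frac{4\lambda J}{x}.\label{Eprime}
\end{gather}
Since $F$ and $J$ vanish at $i\infty$, eq.~(\ref{minors}) determines all the minors from $D$. This includes those needed in (\ref{spectra}):
\beq
[v,u]=\frac{D'+F}{2}-\frac{\beta}{x}D,\qquad [v,u']=E-\frac{\beta}{2x}(D'-F).
\label{vu}
\eeq
Eliminating $E$ gives $D'''-UD'-(UD)'+YF/x^2+4(D'+\lambda J/x)=0$. After multiplication by $x^2$, this reads
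\beq
\Big[\vartheta^3-\vartheta X-X\vartheta+Y\vartheta^{-1}Y\Big]\frac{D}{x}
+4\Big[\vartheta-1+\lambda(\vartheta-1)^{-1}\lambda\Big]xD=0 ,
\label{master}
\eeq
where the inverse operators are integrals from $i\infty$. No assumption on the time dependence of $X$, $Y$ and $\lambda$ enters this algebra.

To normalize $D$, note that the Riccati equation for $Z=\Psi'\Psi^{-1}$ gives $Z=i+i\lambda\sigma_1/(2x)+O(x^{-2})$ at large $x$ in the first quadrant, where $\sigma_1$ is the off-diagonal Pauli matrix. Hence $D'/D={\rm tr}\,Z=2i+O(x^{-2})$. With a suitable constant phase, $De^{-2ix}\to1$.

\subsection{Solution to all orders}

Put $x=iy$ and introduce the Mellin transform
\beq
\cM(s)=\int_0^\infty dy\,y^{s-2}D,\qquad
D=\int_{s_0-i\infty}^{s_0+i\infty}\frac{ds}{2\pi i}\,\cM(s)\,(-ix)^{1-s}.
\label{mellin}
\eeq
(Mellin recursions for mixed propagators with constant parameters are used in \cite{CX}.) The operator $\vartheta$ in (\ref{master}) becomes $-s$. Multiplication by a function (\ref{class}) becomes the operator
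\beq
(\hat gf)(s)=g f(s)+\sum_jg_j\,i^{q_j}f(s+q_j),\qquad i^q\equiv e^{i\pi q/2}.
\eeq
Equation (\ref{master}) turns into
\beq
\hat A\,\cM(s)=4\hat B\,\cM(s+2),
\label{rec}
\eeq
\beq
\hat A=s^3-s\hat X-\hat Xs+\hat Y\frac1s\hat Y,\qquad
\hat B=s+1+\hat\lambda\frac{1}{s+1}\hat\lambda .
\eeq

From here on, $\alpha,\nu,\lambda,X,Y$ denote the constant parts of the background functions. If the other parts vanish, $\hat A$ and $\hat B$ reduce to
\beq
A(s)=\frac1s\prod_{\pm,\pm}(s\pm\alpha\pm\nu),\qquad B(s)=\frac{(s+1)^2+\lambda^2}{s+1},
\eeq
and (\ref{rec}) is solved by
\beq
M(s)=\frac{\Gamma\big(\frac{s+1}{2}\big)\prod_{\pm,\pm}\Gamma\big(\frac{s\pm\alpha\pm\nu}{2}\big)}
{2\sqrt\pi\;\Gamma\big(\frac s2\big)\,\Gamma\big(\frac{s+1+i\lambda}{2}\big)\,\Gamma\big(\frac{s+1-i\lambda}{2}\big)} .
\label{M}
\eeq
By Stirling's formula, $M(s)\sim2^{1-s}\Gamma(s-1)$ at large $|s|$ in the right half-plane. This is the transform of $e^{-2y}$, as required.

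In the general case we write $\cM=Mr$. Dividing (\ref{rec}) by $A(s)M(s)=4B(s)M(s+2)$ gives $r(s)-r(s+2)=(Wr)(s)$, where
\beq
(Wr)(s)=\frac{(\hat B-B)\,M(s+2)r(s+2)}{B(s)M(s+2)}-\frac{(\hat A-A)\,M(s)r(s)}{A(s)M(s)} .
\label{W}
\eeq
This difference equation telescopes, and the solution that we need is
\beq
r=\sum_{m=0}^\infty T^m1,\qquad (Tf)(s)=\sum_{n=0}^\infty(Wf)(s+2n).
\label{series}
\eeq

Let us prove this statement. The operator $W$ is a finite sum of imaginary shifts, which preserve the half-plane $\re s\geq s_0$. The coefficient of each shift is a rational function of order $|s|^{-2}$ times a ratio such as $M(s+q)/M(s)\sim(s/2)^q$, which is bounded because $q$ is imaginary. Thus $|Wf|\leq{\rm const}\,|s|^{-2}\sup|f|$, and $T$ has norm $O(1/s_0)$ on bounded analytic functions in this half-plane. Whatever the amplitudes $g_j$, the series (\ref{series}) converges uniformly once $s_0$ is large enough, and $r\to1$ as $\re s\to\infty$.

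The inverse transform (\ref{mellin}) then converges for $\im x>0$ and yields a solution of (\ref{minors})--(\ref{Eprime}). Real $x$ is reached as a boundary value. Moving the contour to the right shows that this solution decays faster than any power of $y$.

Such a solution is unique up to a factor. Indeed, as a system in $y$ for $(D,D',E,F,J)$, eqs.~(\ref{minors})--(\ref{Eprime}) have a coefficient matrix equal, up to $O(1/y)$, to a constant diagonalizable matrix with eigenvalues $-2,0,0,0,2$. Let $\xi$ be the component of a solution along the first eigenvector and $\xi_\perp$ the rest. At large $y$ the inequality $|\xi_\perp|\geq|\xi|$ is preserved, and it implies $d|\xi_\perp|/dy\geq-{\rm const}\,|\xi_\perp|/y$. If there were two independent rapidly decaying solutions, some combination would have $\xi=0$ at a large value of $y$. It would then be bounded below by a power of $y$, which is a contradiction.

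Our solution is therefore proportional to the vacuum determinant, and $r\to1$ fixes the factor to be one.

\subsection{Spectra in the slow-roll approximation}

For variations $\delta X\,x^q$, $\delta Y\,x^q$ and $\delta\lambda\,x^q$, the linear part of (\ref{series}) is
\beq
r(s)=1+i^q\sum_{n=0}^\infty t_q(s+2n),\qquad
t_q(s)=\frac{\delta B\,M(s+2+q)}{B(s)M(s+2)}-\frac{\delta A\,M(s+q)}{A(s)M(s)},
\label{lin}
\eeq
with
\beq
\delta A=(2s+q)\Big(\frac{Y\delta Y}{s(s+q)}-\delta X\Big),\qquad
\delta B=\lambda\,\delta\lambda\Big(\frac1{s+1}+\frac1{s+1+q}\Big).
\label{dAB}
\eeq
The terms are $O(n^{\re q-2})$, so the sum may be differentiated term by term at $q=0$.

Let $N=-\ln x$, which at leading order counts the e-folds after Hubble crossing. We expand each background function as $g(x)=g+g_NN+\dots$, where $g$ is now its value at $x=1$. As usual, $g_N$ counts as first order, while $g_N^2$ and $g_{NN}$ count as second order. No condition is placed on the size of $g$. Since $N=-\partial_qx^q|_{q=0}$, eq.~(\ref{lin}) gives, at first order,
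\beq
D=\int\frac{ds}{2\pi i}\,(-ix)^{1-s}M(s)\Big[1+\sum_{n=0}^\infty t(s+2n)\Big],
\label{Dsr}
\eeq
\beq
t(s)=\frac{\ell(s)A_N+\frac12\partial_sA_N}{A(s)}-\frac{\ell(s+2)B_N+\frac12\partial_sB_N}{B(s)},
\eeq
where
\beq
\ell(s)=\partial_s\ln M+\frac{i\pi}{2},\qquad A_N=\frac{2YY_N}{s}-2sX_N,\qquad B_N=\frac{2\lambda\lambda_N}{s+1}.
\eeq
Together with (\ref{spectra}), (\ref{minors}) and (\ref{vu}), eq.~(\ref{Dsr}) gives the three spectra as functions of time around Hubble crossing, for any turn rate and any entropy mass.

\section{Evolution of perturbations on super-Hubble scales}

\subsection{The final spectrum}

We now assume $\re\nu<1+\alpha$, so that the entropy perturbation decays, and we work order by order in the amplitudes $g_j$. The factors $x^{q_j}$ are bounded, so iterating (\ref{eom}) modifies the late-time power laws at most by logarithms. At each order, $\R$ therefore tends to a constant $\R_\infty$, with an error bounded by $x^{\min(2,\,1+\alpha-\re\nu)}$ times a power of $|\ln x|$. The bound is locally uniform in the parameters. We may thus calculate for generic $\alpha,\nu,q_j$ and obtain all other values by continuity.

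For generic parameters, the modes are sums of powers of $x$. The exponents are $\frac12\pm\alpha$ and $\frac32\pm\nu$ in $p$, and $\frac12\pm\nu$ and $\frac32\pm\alpha$ in $u$, shifted by non-negative even integers and by sums of the $q_j$. Let the row $c$ be the coefficient of $x^{1/2-\alpha}$ in $p$. Then $(zp)'=z^2\R$ gives $\R_\infty=-2\alpha c/\bar z$.

For $\rho=\pm\nu$, let $D_\rho$ and $\tilde D_\rho$ be the coefficients of $x^{1-\alpha-\rho}$ in $D$ and $D^*$. This power comes only from $x^{1/2-\alpha}$ in $p$ and $x^{1/2-\rho}$ in $u$. The coefficient of $x^{-\alpha-\rho}$ in $[p,u']$ is therefore $(\frac12-\rho)D_\rho$. By (\ref{lag}) we have $(p,p)=\im([p,u']D^*)$, and comparing the coefficients of $x^{1-2\alpha}$ yields
\beq
(c,c)=i\sum_{\rho=\pm\nu}\rho\,D_\rho\tilde D_{-\rho}.
\label{cc}
\eeq

These coefficients are residues of the Mellin transform:
\beq
D_\rho=(-i)^{1-\alpha-\rho}\,m_\rho\,r(\alpha+\rho),\qquad
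\tilde D_\rho=i^{\,1-\alpha-\rho}\,m_\rho\,\tilde r(\alpha+\rho).
\eeq
Here $\tilde r$ is $r$ with each $i^{q_j}$ replaced by $i^{-q_j}$. At each order, both functions are continued meromorphically by (\ref{series}). They are regular at $s=\alpha+\rho$, because the numerators in (\ref{W}) involve only arguments shifted by the $q_j$. By the duplication formula, the residue of $M$ at this point is
\beq
m_\rho=\frac{2^{\alpha+\rho-1}}{\pi}\,\Gamma(\alpha)\Gamma(\rho)\,G(1+\alpha+\rho),\qquad
G(d)\equiv\frac{\Gamma\big(\frac d2\big)^2}{\Gamma\big(\frac{d+i\lambda}2\big)\Gamma\big(\frac{d-i\lambda}2\big)}.
\eeq
Substituting in (\ref{cc}) and using $\nu\sin(\pi\nu)\Gamma(\nu)\Gamma(-\nu)=-\pi$, we obtain
\beq
\cP_\R=\Big(\frac{k}{2\pi\bar z}\Big)^2\,\frac{2^{2\alpha+1}\Gamma(1+\alpha)^2}{\pi}\;\mathcal{E}\;
\sum_{\rho=\pm\nu}\frac{e^{i\pi\rho}\,r(\alpha+\rho)\,\tilde r(\alpha-\rho)}{2i\sin\pi\rho},
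\label{final}
\eeq
where
\beq
\mathcal{E}=G(1+\alpha+\nu)\,G(1+\alpha-\nu).
\eeq
For constant parameters the sum in (\ref{final}) equals one. We then recover the spectrum of \cite{PR}, and that of \cite{HMPS} when $\alpha=\frac12$. The sum contains the effect of the time dependence, to all orders.

\subsection{Linear response}

Let $\cP_\R^{\rm sf}$ be the single-field spectrum for the same $z(\tau)$, that is, (\ref{final}) with $\lambda(x)\equiv0$. For variations $\delta g\,x^q$ we define three kernels by
\beq
\delta\ln\frac{\cP_\R}{\cP_\R^{\rm sf}}=K_\lambda(q)\,\delta\lambda+K_\nu(q)\,\delta(\nu^2)+K_\alpha(q)\,\delta(\alpha^2).
\eeq
For instance, a modulation $\delta\lambda\cos[\omega\ln(-k_0\tau)]$ of the turn rate changes $\ln\cP_\R$ by $\delta\lambda\,\re[K_\lambda(i\omega)(k_0/k)^{i\omega}]$.

With (\ref{lin}), the sum in (\ref{final}) becomes
\beq
1+\sum_{\rho=\pm\nu}\frac{\sin\pi(\rho+\frac q2)}{\sin\pi\rho}\sum_{n=0}^\infty t_q(\alpha+\rho+2n).
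\eeq
The recursion for $M$ allows us to write
\beq
t_q(s)=\frac{\Lambda(s+1+q)}{\Lambda(s+1)}\Big[\frac{\delta B}{B(s+q)}-\frac{\delta A}{A(s+q)}\Big],
\eeq
where $\Lambda(d)$ equals $B(d-1)M(d+1)$ up to a constant factor:
\beq
\Lambda(d)=\frac{2^d\,G(d)}{\Gamma(d)}\prod_{\pm,\pm}\Gamma\Big(\frac{d+1\pm\alpha\pm\nu}{2}\Big).
\eeq
Leaving the dependence on $\rho$ implicit, we define
\beq
d_n=2n+1+\alpha+\rho,\qquad
w_n(q)=\frac{\sin\pi(\rho+\frac q2)}{\sin\pi\rho}\,\frac{\Lambda(d_n+q)}{\Lambda(d_n)},
\eeq
and we call $w_n^0$ the value of $w_n$ at $\lambda=0$. Inserting (\ref{dAB}), we find
\beq
K_\lambda(q)=\sum_{\rho=\pm\nu}\sum_{n=0}^\infty w_n\,\frac{\lambda\,(2d_n+q)}{d_n\,[(d_n+q)^2+\lambda^2]},
\label{Kl}
\eeq
\beq
K_\nu(q)=\sum_{\rho=\pm\nu}\sum_{n=0}^\infty(w_n-w_n^0)\,c_n^+,\qquad
K_\alpha(q)=\sum_{\rho=\pm\nu}\sum_{n=0}^\infty(w_n-w_n^0)\,c_n^-,
\label{Kn}
\eeq
where, with $s=d_n-1$,
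\beq
c_n^\pm(q)=\frac{(2s+q)\,(s+q\pm Y/s)}{(2n+q)(2n+q+2\alpha)(2n+q+2\rho)(2n+q+2\alpha+2\rho)}.
\eeq
These kernels are exact in $\lambda$, $\nu$, $\alpha$ and the frequency.

\subsection{The spectrum at next-to-leading order}

It remains to expand the kernels at small $q$. In terms of the digamma function $\psi$, let
\begin{align}
e(d)&=-\partial_d\ln G=\tfrac12\psi\big(\tfrac{d+i\lambda}{2}\big)+\tfrac12\psi\big(\tfrac{d-i\lambda}{2}\big)-\psi\big(\tfrac d2\big),\\
L_n&=\tfrac12\big[\psi(n+1)+\psi(n+1+\alpha)+\psi(-n-\rho)+\psi(n+1+\alpha+\rho)\big]\nonumber\\
&\quad-\psi(d_n)+\ln2 ,
\end{align}
and write $e_n=e(d_n)$ and $e_n'=\partial_de(d_n)$. The reflection formula for $\psi$ shows that $L_n=\partial_q\ln w_n^0|_{q=0}$. Since $w_n/w_n^0=G(d_n+q)/G(d_n)$,
\beq
w_n-w_n^0=-q\,e_n+\frac{q^2}{2}\big(e_n^2-e_n'-2e_nL_n\big)+O(q^3).
\eeq
For $n=0$ the rational factors simplify to $c_0^+=1/[q(q+2\rho)]$ and $c_0^-=1/[q(q+2\alpha)]$. For $n\geq1$ they are regular at $q=0$.

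At $q=0$ this gives
\beq
K_\lambda(0)=\sum_{\rho,n}\frac{2\lambda}{d_n^2+\lambda^2},\qquad
K_\nu(0)=-\sum_\rho\frac{e_0}{2\rho},\qquad
K_\alpha(0)=-\sum_\rho\frac{e_0}{2\alpha}.
\eeq
These are the derivatives of $\ln\mathcal{E}$ with respect to $\lambda$, $\nu^2$ and $\alpha^2$, as they must be for a constant shift of the parameters.

A drift $g_NN$ contributes $-g_N\,\partial_qK(0)$. We thus arrive at our main formula,
\beq
\boxed{\;\cP_\R=\cP_\R^{\rm sf}\;\mathcal{E}\;\Big[1-\kappa_\lambda\,\lambda_N-\kappa_\nu\,(\nu^2)_N-\kappa_\alpha\,(\alpha^2)_N\Big]\;}
\label{main}
\eeq
up to terms of second order. The parameters are evaluated at $-k\tau=1$, and the coefficients $\kappa=\partial_qK(0)$ are
\begin{align}
\kappa_\lambda&=\sum_{\rho=\pm\nu}\sum_{n=0}^\infty\frac{2\lambda}{d_n^2+\lambda^2}
\Big[L_n-e_n+\frac1{2d_n}-\frac{2d_n}{d_n^2+\lambda^2}\Big],\label{kl}\\
\kappa_\nu&=\frac14\sum_{\rho=\pm\nu}\Big\{\frac{e_0^2-e_0'-2e_0L_0}{\rho}+\frac{e_0}{\rho^2}\nonumber\\
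&\hspace{2.4cm}-\sum_{n=1}^\infty\Big[\frac{e_n}{n(n+\rho)}+\frac{e_n}{(n+\alpha)(n+\alpha+\rho)}\Big]\Big\},\label{kn}\\
\kappa_\alpha&=\frac14\sum_{\rho=\pm\nu}\Big\{\frac{e_0^2-e_0'-2e_0L_0}{\alpha}+\frac{e_0}{\alpha^2}\nonumber\\
&\hspace{2.4cm}-\sum_{n=1}^\infty\Big[\frac{e_n}{n(n+\alpha)}+\frac{e_n}{(n+\rho)(n+\alpha+\rho)}\Big]\Big\}.\label{ka}
\end{align}

A few remarks are in order. The terms fall off as $n^{-2}\ln n$ in (\ref{kl}) and as $n^{-4}$ in (\ref{kn}) and (\ref{ka}). For imaginary $\nu$ the two values of $\rho$ give complex conjugate contributions. For integer $\nu$ their poles cancel, and the limit is understood.

We have not yet assumed that $\epsilon$ and $\eta$ are small. If they are, $(\alpha^2)_N$ is of second order and can be dropped, and $\cP_\R^{\rm sf}$ is given by the Stewart--Lyth formula \cite{SL},
\beq
\cP_\R^{\rm sf}=\Big(\frac{H^2}{2\pi\dot\sigma}\Big)^2_{k=aH}\big[1-2\epsilon+(2-\gamma-\ln2)(2\epsilon+\eta)\big],
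\eeq
where $\gamma$ is Euler's constant. Equation (\ref{main}) then contains every first-order correction. Those in $\epsilon$ and $\eta$ could be read off from the constant-index result of \cite{PR}. Those in $\lambda_N$ and $(\nu^2)_N$, which are of the same order, could not.

Finally, the derivative of a parameter at $-k\tau=1$ with respect to $\ln k$ is its derivative with respect to $N$. The spectral index through second order is therefore
\beq
n_s=n_s^{\rm sf}+\frac{d}{dN}\Big[\ln\mathcal{E}-\kappa_\lambda\lambda_N-\kappa_\nu(\nu^2)_N-\kappa_\alpha(\alpha^2)_N\Big].
\eeq

\section{Examples}

We now examine four regimes in which the answer can be found in another way. These comparisons use leading-order asymptotics. They serve as checks and play no part in the derivation above.

\subsection{Slow turn and light fields}

In the setting and notation of \cite{LLPT}, eq.~(\ref{par}) reads
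\begin{gather}
\alpha=\tfrac12+3\epsilon-\eta_{\sigma\sigma}-\xi s_\theta^2c_\theta,\qquad
\nu=\tfrac32+\epsilon-\eta_{ss}+\xi c_\theta(1+s_\theta^2),\nonumber\\
\lambda=2\xi s_\theta^3-2\eta_{\sigma s},
\end{gather}
and all three drifts are of second order. Since $M$ is even in $\lambda$, the spectra $\cP_\R$ and $\cP_\cS$ at first order are those of free modes with Hankel indices $1+\alpha$ and $\nu$, as in \cite{LLPT}.

For the cross spectrum it suffices to use $D=e^{2ix}(1+i/x)$ and $[v,u]=ie^{2ix}(1+i/x)^2$. Equation (\ref{minors}) gives $J=\lambda[E_1(-2ix)-ie^{2ix}/x]$, where $E_1$ is the exponential integral. Hence
\beq
\mathcal{C}_{\R\cS}=\Big(\frac{H^2}{2\pi\dot\sigma}\Big)^2\lambda\,
\Big\{2-\re\big[(x-i)^2e^{-2ix}E_1(-2ix)\big]\Big\}.
\eeq
The standard expression for the order derivative of a Hankel function at half-integer order identifies the braces with $(1+x^2)\,\re\,\partial_\nu\ln H^{(1)}_\nu(x)|_{\nu=3/2}$. This is the correlation found in \cite{LLPT}, with its full time dependence.

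\subsection{Slowly decaying entropy mode}

Take $\alpha\simeq\frac12$, and let $d=1+\alpha-\nu$, $\lambda$ and $q$ be small and comparable. The term with $n=0$ and $\rho=-\nu$ dominates, with
\beq
w_0\simeq\frac{d^2}{(d+q)(d+q/2)}\,\frac{(d+q)^2+\lambda^2}{d^2+\lambda^2}.
\eeq
The kernels reduce to
\beq
K_\lambda\simeq\frac{2\lambda d}{(d+q)(d^2+\lambda^2)},\qquad
K_\nu\simeq\frac{\lambda^2}{\nu\,(d+q)(d^2+\lambda^2)}.
\label{light}
\eeq
In this regime the conversion occurs outside the Hubble radius, where $\partial_N\R=\lambda\cS$ and $\partial_N\cS=-d\,\cS$. The enhancement is $1+\mathcal{T}^2$, with $\mathcal{T}=\int_0^\infty\lambda\,[\cS(N)/\cS(0)]\,dN$. For variations proportional to $e^{-qN}$, the unperturbed value $\mathcal{T}=\lambda/d$ changes by $(\delta\lambda-\lambda\,\delta d/d)/(d+q)$, where $\delta d=-\delta(\nu^2)/2\nu$. This reproduces both kernels.

Equation (\ref{light}) also shows that the slow-roll expansion of the final spectrum runs in powers of $q/d$. The parameters must vary little during the $1/d$ e-folds over which the entropy mode decays. Otherwise one should use (\ref{Dsr}) as initial data for the super-Hubble equations.

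\subsection{Rapid turn}

For $\alpha=\nu=\frac12$ one has $\mathcal{E}=\sinh(\pi\lambda)/(\pi\lambda)$ \cite{HMPS}, and the $d_n$ run over the positive integers. Equation (\ref{kl}) becomes
\beq
\kappa_\lambda=\sum_{d=1}^\infty\frac{2\lambda}{d^2+\lambda^2}\Big[\psi(d+1)-\ln2-e(d)+\frac1{2d}-\frac{2d}{d^2+\lambda^2}\Big].
\eeq
For $\lambda\gg1$ we set $d=\lambda t$ and find
\beq
\kappa_\lambda\simeq\int_0^\infty\frac{2\,dt}{1+t^2}\,\ln\frac{\lambda t^2}{2\sqrt{1+t^2}}=\pi\ln\frac\lambda4 .
\eeq
On the other hand, the combination $p-u$ decouples in (\ref{eom}) and is unstable for $x<\lambda$. The WKB approximation gives $\ln\cP_\R\simeq2\int dx\sqrt{\lambda(x)/x-1}$, so that
\beq
K_\lambda\simeq\int_0^\lambda\frac{x^{q-1}\,dx}{\sqrt{\lambda/x-1}}=\lambda^q\,\frac{\sqrt\pi\,\Gamma(q+\frac12)}{\Gamma(q+1)}.
\eeq
Its derivative at $q=0$ is again $\pi\ln(\lambda/4)$. The fractional correction to the amplitude is thus $-\ln(\lambda/4)$ times the tilt $\pi\lambda_N$ induced by the turn.

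\subsection{Effectively single-field case}

Let $\alpha=\frac12$ and $\nu=im$, with $m$ and $\lambda$ large and $c_s^2=1-\lambda^2/m^2>0$ fixed. In (\ref{Kl}), the terms with $n\sim m$ form an integral. For real $q$, a rotation of the contour shows that it is purely imaginary, so it cancels between $\rho=\pm im$. What remains is the endpoint contribution from $n\ll m$, where
\beq
w_n\simeq e^{\mp i\pi q/2}\Big(\frac{2}{c_s}\Big)^q\;\frac{\Gamma(n+1+\frac q2)\,\Gamma(n+\frac32+\frac q2)}{n!\;\Gamma(n+\frac32)}.
\eeq
By Gauss's formula, continued in $q$, the last fraction sums to $-2^{-2-2q}\Gamma(1+q)$. Therefore
\beq
K_\lambda\simeq-\frac{\partial\ln c_s}{\partial\lambda}\,\frac{\Gamma(1+q)\cos(\pi q/2)}{(2c_s)^q}.
\label{heavy}
\eeq
Alternatively, one can integrate out the heavy field \cite{TW,Ach}. Setting $u\simeq-\lambda xp/m^2$ in (\ref{eom}) leaves $p''+c_s^2p=0$. In the Born approximation, a variation $\delta\ln c_s\,x^q$ changes $\ln p(0)$ by $-\frac12\,i^q\,\Gamma(1+q)(2c_s)^{-q}\,\delta\ln c_s$. Adding the negative-frequency term gives (\ref{heavy}).

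\section{Conclusion}

We have computed the spectra of two-field inflation without assuming that the turn rate and the entropy mass are either small or constant. The calculation rests on the determinant of the vacuum modes. It fixes all three spectra, and its Mellin transform obeys a recursion that can be summed even when the background depends on time.

Around Hubble crossing, eq.~(\ref{Dsr}) extends the first-order spectra of \cite{BW,LLPT} to any turn rate and mass. At late times, eqs.~(\ref{final}), (\ref{Kl})--(\ref{Kn}) and (\ref{main}) extend the exact spectra of \cite{HMPS,PR} to time-dependent backgrounds. They give the amplitude and the spectral index at next-to-leading order, and the imprint of small features at any frequency.

The results have some limits. We have proved convergence of the series for the spectra at finite time, on backgrounds of the form (\ref{class}). The formula for the final spectrum holds order by order and requires a decaying entropy mode. Its slow-roll truncation is meant in the usual sense, with no bound on the remainder. The terms of second and higher order are nested sums, which we have not simplified. Unequal sound speeds and additional fields would require a generalization of (\ref{master}).

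\end{document}
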